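# Hopf algebras and tensor categories of discrete type with the Chevalley property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which tensor categories with the Chevalley property have discrete representation type, over an algebraically closed field of any characteristic. Apart from the serial ones, they have Loewy length three and a finite or infinite Dynkin graph, or Loewy length four and graph $A_4$. This gives a necessary and sufficient criterion for every Hopf algebra whose coradical is a Hopf subalgebra. We also classify all non-coserial pointed Hopf algebras of discrete corepresentation type up to isomorphism, in every characteristic. This solves a problem of Iovanov, Sen, Sistko and Zhu.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Tensor categories are as in [EGNO, Definition 4.1.1]. They may have infinitely many simple objects and no nonzero projectives.

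A tensor category has the *Chevalley property* if tensor products of simple objects are semisimple. It is *discrete* if each class in its Grothendieck group is represented by only finitely many indecomposable objects, up to isomorphism.

A Hopf algebra $H$ has *discrete corepresentation type* if its category of finite-dimensional comodules is discrete. This category has the Chevalley property exactly when the coradical $H_0$ is a Hopf subalgebra. This is called the *dual Chevalley property*, and all pointed Hopf algebras have it.

### Previous results

* Liu and Li [LL] classified finite-dimensional pointed Hopf algebras of finite corepresentation type. Iovanov [Io] classified coserial pointed Hopf algebras in characteristic zero.
* Iovanov, Sen, Sistko and Zhu [ISSZ] treated pointed Hopf algebras $H$ of discrete type in characteristic zero. In the non-coserial case they determined the link-indecomposable component of $1$, by a calculation valid in characteristic $\neq2$. They posed the classification of the whole of $H$ as a problem.
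* Yu, Li and Liu [YLL] proved that a finite-dimensional Hopf algebra with the dual Chevalley property has finite corepresentation type if and only if it is coserial. Yu [Yu] classified the *finite integral* tensor categories of finite type with the Chevalley property.
* Yu and Liu [YL] studied discrete type under the dual Chevalley property in characteristic zero. They gave a criterion when the component of $1$ has finite-dimensional coradical. Otherwise their main theorem states a necessary condition on the link quiver.

### New results

Let $\mathcal C$ have the Chevalley property, and let $I$ be the injective hull of the unit object $1$ in the ind-completion. Put
$$I_n=\operatorname{soc}^{n+1}I,\qquad R_n=I_n/I_{n-1},\qquad V=R_1 .$$
Let $\ell\le\infty$ be the Loewy length of $I$.

Let $\Sigma$ be the bipartite graph with two vertices $X_0,X_1$ for each simple object $X$, and with $\dim\operatorname{Hom}(Y,V\otimes X)$ edges between $X_0$ and $Y_1$. Let $\Gamma$ be the component of $1_0$. A graph is *Dynkin* if it is one of
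$$A_n,\ D_n,\ E_6,\ E_7,\ E_8,\ A_\infty,\ D_\infty,\ A_\infty^\infty .$$

**Theorem A.** *A tensor category with the Chevalley property is discrete if and only if one of the following holds:*

1. *$V$ is zero or invertible;*
2. *$\ell=3$ and $\Gamma$ is Dynkin;*
3. *$\ell=4$ and $\Gamma=A_4$.*

Case 1 is the serial case. All three cases occur. In case 2 the proof also lists the indecomposable objects.

For a Hopf algebra with the dual Chevalley property, let $H_n$ be the coradical filtration and write $\operatorname{gr}H=R\#H_0$ as usual. Then $V$ is the Yetter–Drinfeld module $R(1)$. We write $\mathcal B(V)$ for its Nichols algebra.

**Theorem B.** *A Hopf algebra $H$ with the dual Chevalley property has discrete corepresentation type if and only if either*

1. *$\dim V\le1$, that is, $H$ is coserial; or*
2. *$H=H_2$ and $\Gamma$ is $A_\infty$, $D_\infty$ or $A_\infty^\infty$.*

*In case 2, $\operatorname{gr}H=\mathcal B(V)\#H_0$, and $\mathcal B(V)$ has Hilbert series $1+nz+z^2$, where $n=\dim V$. If $\dim V=2$, the condition on $\Gamma$ in case 2 just says that $\Gamma$ is infinite. In characteristic zero, all three graphs and all $n\ge2$ occur.*

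The examples with $n\geq 3$ show that the necessary condition in [YL, Theorem 1.2], as stated in the arXiv version, omits cases (Example 6.2).

For the pointed case, define a *plane* over a group $G$ to be a Yetter–Drinfeld module $V=kx\oplus ky$ over $kG$ with the following properties. The vectors $x,y$ are homogeneous of degrees $a,b$, the element $a^{-1}b$ has infinite order, and for some $q\in k^\times$
$$a\cdot x=-x,\qquad b\cdot y=-y,\qquad a\cdot y=qy,\qquad b\cdot x=q^{-1}x. \tag{1}$$
Call the plane *special* if $\operatorname{char}k=2$ and $q=1$, and *ordinary* otherwise. If $c$ is the braiding, put
$$K=\ker(1+c)=\operatorname{span}(x^2,\ y^2,\ xy-qyx)\subset V\otimes V .$$
This is a Yetter–Drinfeld submodule, with homogeneous components $K_g$.

**Theorem C.** *The non-coserial pointed Hopf algebras of discrete corepresentation type are exactly the following.*

1. *The algebras*
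$$H(G,V,\lambda)=(T(V)\#kG)\big/\big(r-\lambda(r)(1-g):\ g\in G,\ r\in K_g\big),$$
*where $V$ is an ordinary plane and $\lambda:K\to k$ is a $G$-invariant linear form vanishing on $K_1$. Hopf algebra isomorphisms between them correspond bijectively to isomorphisms of the triples $(G,V,\lambda)$.*
2. *In characteristic $2$, the algebras attached to special planes. Their presentations and isomorphisms are given in Theorem 7.3.*

We do not give presentations of the coserial Hopf algebras in positive characteristic, or of the non-pointed ones in Theorem B(2). Theorem B decides discreteness for all of them.

## 2. The socle layers of $I$

In Sections 2–5, $\mathcal C$ has the Chevalley property. As an abelian category it is the category of finite-dimensional comodules over a pointed coalgebra $C$ [EGNO, Theorem 1.9.15]. Its ind-objects are all the $C$-comodules.

We identify a semisimple object with its class in the Grothendieck ring, and write $X\le Y$ for a direct summand. The two duals of a semisimple object are isomorphic [EGNO, Proposition 4.8.1], and $X^*$ denotes the appropriate one. Put $(X,Y)=\dim\operatorname{Hom}(X,Y)$ and $|X|^2=(X,X)$. Then
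$$(XY,Z)=(Y,X^*Z)=(X,ZY^*).$$
The length of $XY$ is at least the product of the lengths. The *mate* of a morphism is its image under a duality adjunction.

**Lemma 2.1.** *Let $X\in\mathcal C$ be semisimple. Both $I\otimes X$ and $X\otimes I$ are injective hulls of $X$, with socle series $I_n\otimes X$ and $X\otimes I_n$. In particular $V\otimes X\cong X\otimes V$, and $\dim\operatorname{Ext}^1(Y,X)=(Y,VX)$ for simple $X,Y$.*

*Proof.* For $Y$ simple, $Y\otimes X^*$ is semisimple. So for any ind-object $M$,
$$\operatorname{Hom}(Y,M\otimes X)=\operatorname{Hom}(Y\otimes X^*,\operatorname{soc}M)=\operatorname{Hom}(Y,\operatorname{soc}M\otimes X).$$
Hence $\operatorname{soc}(M\otimes X)=\operatorname{soc}M\otimes X$, and by exactness $-\otimes X$ preserves socle series. It preserves injectives because it has an exact left adjoint. The other side is symmetric. ∎

When $V$ has finite length, $V$ and $V^*$ are therefore central in the Grothendieck ring.

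**Lemma 2.2.** *If $I$ has finite length, then $I\otimes X$ is projective for every simple $X$, and $R_{\ell-1}$ is invertible.*

*Proof.* We use the standard argument of [EGNO, §6.1]. If $J\in\mathcal C$ is injective, then $J^*$ is projective, and so is every $M\otimes J^*$. Thus $-\otimes J^*$ sends short exact sequences to split ones, and $\operatorname{Hom}(J,-)=\operatorname{Hom}(1,-\otimes J^*)$ is exact.

So $I\otimes X$ is indecomposable projective and has simple top. Hence $R_{\ell-1}X$ is simple for all simple $X$. Take $X=1$ and then $X=R_{\ell-1}^*$. ∎

For the rest of this section, assume that $V$ has finite length, and put $E=I_1$. We construct the categorical form of the Yetter–Drinfeld braiding.

Let $0\to X\to N\to Y\to0$ be exact, with $X,Y$ semisimple and $X$ of finite length. The inclusion $X\to I\otimes X$ extends to a map $N\to E\otimes X$, which induces
$$\delta_N:Y\to V\otimes X.$$
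Two extensions differ by a map from $Y$, which lands in the socle $X$. So $\delta_N$ is well defined. The same argument shows that it is natural for morphisms of such sequences. It is injective if $X=\operatorname{soc}N$. Also $\delta_E=\mathrm{id}$, and $\delta_{N\otimes Z}=\delta_N\otimes1$ for semisimple $Z$.

Put $\sigma_X=\delta_{X\otimes E}:X\otimes V\to V\otimes X$. This is natural in $X$, and it is invertible by Lemma 2.1. Naturality for $Z\otimes N\to Z\otimes E\otimes X$ gives $\delta_{Z\otimes N}=(\sigma_Z\otimes1)(1\otimes\delta_N)$. In particular,
$$\sigma_{Z\otimes X}=(\sigma_Z\otimes1)(1\otimes\sigma_X). \tag{2}$$

The objects $I_n/I_{n-2}$ give injections $R_n\to V\otimes R_{n-1}$. Iterating, we regard $R_n$ as a subobject of $V^{\otimes n}$. In particular, $I$ has finite length if $\ell<\infty$.

**Lemma 2.3.**

1. *$\operatorname{im}(1+\sigma_V)\subseteq R_2$.*
2. *$R_3\subseteq(V\otimes R_2)\cap(R_2\otimes V)$.*

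*Proof.* (1) The tensor product filtration of $E\otimes E$ has layers $1$, $V\oplus V$ and $V\otimes V$. The map $\delta$ for the two lower layers is the sum $V\oplus V\to V$. For the two upper layers, use naturality for the quotient maps to $V\otimes E$ and $E\otimes V$. It shows that $\delta:V\otimes V\to V\otimes(V\oplus V)$ has components $\sigma_V$ and $\mathrm{id}$. So the iterated map is $1+\sigma_V$.

A morphism $E\otimes E\to I$ extending $1\to I$ respects the filtrations. By naturality, $1+\sigma_V$ factors through $R_2$.

(2) The first inclusion holds by definition. The second follows from naturality for a map $I/I_0\to I\otimes V$ extending the identity of $V$. ∎

## 3. The graph

The Dynkin graphs are exactly the connected graphs with no Euclidean subgraph, where a double edge counts as $\widetilde A_1$. They are trees with degrees at most $3$. Each has at most one trivalent vertex, and that vertex is adjacent to a leaf. Only $A_\infty^\infty$ has all degrees at least $2$.

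**Lemma 3.1.** *The following are equivalent:*

1. *$\Gamma$ is Dynkin;*
2. *$V$ has finite length and $\dim\operatorname{End}(V^{\otimes n})=o(4^n)$;*
3. *every component of $\Sigma$ is Dynkin.*

*Proof.* Each condition forces $V$ to have finite length. Put $T=V^*V$. The number of closed walks of length $2n$ at $X_0$ is $(X,T^nX)$. By centrality, $w_n:=(1,T^n)$ equals $\dim\operatorname{End}(V^{\otimes n})$.

(1)⇒(2). The adjacency operator of a Dynkin graph, on square-summable functions, has norm at most $2$. Moreover $\pm2$ are not eigenvalues. For finite graphs this is classical. For infinite ones, an eigenfunction is linear up to signs along an infinite arm, so it vanishes there and then everywhere. The spectral theorem and dominated convergence give $w_n/4^n\to0$.

(2)⇒(3). By the Cauchy–Schwarz inequality,
$$(X,T^nX)=(XX^*,T^n)\le|XX^*|\sqrt{w_{2n}}=o(4^n).$$
A Euclidean subgraph through $X_0$ would give a lower bound by a positive multiple of $4^n$, by Perron–Frobenius.

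(3)⇒(1) is trivial. ∎

**Proposition 3.2.** *Suppose that $\Gamma$ is Dynkin and that $V$ is neither zero nor invertible. Then one of the following holds.*

* **(a)** *$V=a+b$, where $a,b$ are commuting invertible classes and $a^{-1}b$ has infinite order. Here $\Gamma=A_\infty^\infty$.*
* **(b)** *$V$ is simple and $V^2=D+U$ is a sum of two distinct simples, with $D$ invertible.*
* **(c)** *$V$ is simple and $V^2=D+D'+U$ is a sum of three distinct simples, with $D,D'$ invertible. Here $\Gamma$ is $D_4$ or $D_\infty$.*

*In (b) and (c), every invertible $D\le V^2$ satisfies $V^*D=V$.*

*Proof.* All components of $\Sigma$ are Dynkin by Lemma 3.1. So for simple $X$, the objects $VX$ and $V^*X$ are multiplicity free. The vertices $X_0$ and $X_1$ have the same degree
$$d(X)=|VX|^2=|V^*X|^2 .$$

Suppose $V$ is not simple. Then all degrees are at least $2$, so all components are $A_\infty^\infty$. Hence $V=a+b$, with $aX$ and $bX$ simple for every simple $X$. Thus $a,b$ are invertible, and $aV=Va$ gives $ab=ba$. Since $\Gamma$ has no cycles, $a^{-1}b$ has infinite order.

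Now let $V$ be simple. We claim that a simple $D\le V^2$ is invertible if and only if $d(D)=1$. Since $V\le V^*D$, the condition $d(D)=1$ means $V^*D=V$. This holds if $D$ is invertible. Conversely, if $V^*D=V$, then $D^*V=V^*$. Hence $D^*DV=D^*VD=V$, and so $D^*D=1$.

As $V$ is not invertible, $d(V)\in\{2,3\}$.

Suppose $d(V)=2$. Write $V^*V=1+W$ and $V^2=D+U$. From $V^*D+V^*U=V+VW$ we get
$$d(D)+d(U)=1+d(W). \tag{3}$$
If $d(W)\le2$, one of $D,U$ has degree $1$. If $d(W)=3$, there is a simple $P\le VW$ with $d(P)=1$, so $V^*P=W$. We may assume $P\le V^*U$, and then $VP=U$. Thus $V^*U=VW$, so $d(U)=3$ and $d(D)=1$. This proves (b).

Suppose $d(V)=3$. If $d(P)=1$, then $V^*VP$ has length at least $3$, so the simples $VP$ and $V^*P$ have degree $3$. Thus every leaf of $\Sigma$ is adjacent to a trivalent vertex. The components of $V_0$ and $V_1$ are therefore $D_4$ or $D_\infty$, and $V_0$ is adjacent to at least two leaves. This proves (c). ∎

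## 4. Representation-theoretic tools

Let $Q$ be the quiver with $(Y,VX)$ arrows $Y\to X$. This is the Ext-quiver of $\mathcal C$, and $\Sigma$ underlies its separated quiver. As in [ISSZ, YL], we use the following standard fact [ARS, X.2]. The non-simple indecomposable objects of Loewy length $2$ correspond bijectively to the non-simple finite-dimensional indecomposable representations of the separated quiver. The dimension vector records $\operatorname{soc}M$ and $M/\operatorname{soc}M$.

A Euclidean quiver has infinitely many indecomposables of one dimension vector. Hence:

> **(S)** If $\mathcal C$ is discrete, every component of $\Sigma$ is Dynkin.

Assume from now on that $V$ has finite length. An object of length $n$ embeds in a sum of objects $I_{n-1}\otimes X$, with $X$ among its composition factors. So the objects of a given class are comodules over one finite-dimensional subcoalgebra. Hence:

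> **(F)** If the dual of every finite-dimensional subcoalgebra of $C$ has finite representation type, then $\mathcal C$ is discrete.

Let $\Lambda$ be the graded dual of $\operatorname{gr}C$, taken with one idempotent for each vertex. It is a graded quotient of the path algebra $kQ$. The paths of length $n$ from $Z$ to $X$ span a space of dimension $(Z,V^nX)$ in $kQ$. By Lemma 2.1 they span a space of dimension $(Z,R_nX)$ in $\Lambda$. So there are $(Z,KX)$ independent quadratic relations from $Z$ to $X$, where
$$K=V^2-R_2 .$$

An ideal of $kQ$ lying between the cube and the square of the arrow ideal is homogeneous. Therefore the objects of $\mathcal C$ of Loewy length at most $3$ are the finite-dimensional $\Lambda/\Lambda_{\ge3}$-modules, even if $C$ is not graded.

Part 2 of the next lemma is Tits' dimension count, applied to graded modules.

**Lemma 4.1.** *Suppose that $\mathcal C$ is discrete.*

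1. *$(Z,R_2X)\le1$ for all simple $X,Z$.*
2. *If $M_0,M_1,M_2\in\mathcal C$ are semisimple and not all zero, then*
$$\tau(M_0,M_1,M_2):=\sum_{i=0}^2|M_i|^2-(M_1,VM_0)-(M_2,VM_1)+(M_2,KM_0)\ \ge1 .$$

*Proof.* We first show that there are finitely many graded $\Lambda$-modules with three given consecutive layers $M_0,M_1,M_2$. Here arrows map the layer $M_i$ to $M_{i-1}$. By discreteness there are finitely many after forgetting the grading.

Suppose $N\cong M$ as ungraded modules, and let $N'$ be an indecomposable graded summand of $N$. Write $\mathrm{id}_{N'}=gf$ with $f:N'\to M$. Taking homogeneous parts gives $\mathrm{id}_{N'}=\sum_d g_{-d}f_d$. The degree-zero endomorphism ring of $N'$ is local, so some term is invertible. Thus $N'$ is a summand of a shift of $M$. This leaves finitely many choices for $N$.

(1) Suppose $(Z,R_2X)\ge2$. Take the projective $\Lambda/\Lambda_{\ge3}$-module at $Z$, and divide it by the various lines in its degree-two part at $X$. A graded isomorphism between two such quotients rescales the generator, so it preserves the line. This gives an infinite family with fixed layers, a contradiction.

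(2) The graded modules with the given layers form a nonempty variety. It is defined by $(M_2,KM_0)$ equations in an affine space of dimension $(M_1,VM_0)+(M_2,VM_1)$. The base change group has dimension $\sum|M_i|^2$. It has finitely many orbits, and the scalars act trivially. Comparing dimensions gives $\tau\ge1$. ∎

In cases (b) and (c), suppose that $K=D$ is invertible. Then $V^*D=V$ gives $(DM,V^2M)=|VM|^2$, and so
$$\tau(M,VM,DM)=3|M|^2-|VM|^2. \tag{4}$$

## 5. Proof of Theorem A

In 5.1–5.3 we assume that $\Gamma$ is Dynkin and that $V$ is neither zero nor invertible. We use the notation of Proposition 3.2. By Lemma 2.2, $R_2\ne0$.

In case (a), naturality shows that $\sigma_V$ maps $a\otimes V$ onto $V\otimes a$, and hence $a\otimes b$ onto $b\otimes a$. By Lemma 2.3(1),
$$R_2\text{ contains the graph of an isomorphism }a\otimes b\to b\otimes a. \tag{5}$$

**Proposition 5.1.** *If $\mathcal C$ is discrete, then either $R_2$ is invertible, or $\Gamma=A_4$ and $R_2=U$.*

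*Proof.* **Case (a).** Here $V^2=a^2+2ab+b^2$. By (5) and Lemma 4.1(1), $ab$ occurs exactly once in $R_2$.

Suppose $b^2\le R_2$. With $h=a^{-1}b$ we have $V=a(1+h)$ and $K\le a^2(1+h)$. Take
$$M_0=2(1+h),\qquad M_1=a(1+h)^3,\qquad M_2=2a^2h^2(1+h).$$
Since $h$ has infinite order,
$$\tau\le(8+20+8)-20-20+4=0,$$
a contradiction. By symmetry $a^2\not\le R_2$. So $R_2=ab$.

**Case (b).** Since $(V,V^2V^*)=2$, Lemma 4.1(1) excludes $R_2=V^2$. If $R_2$ is not invertible, it follows that $R_2=U$ and $K=D$.

By (4), $|V^*M|^2=|VM|^2<3|M|^2$ for all semisimple $M\neq0$. So $\Sigma$ has no trivalent vertex. It also has no path with five vertices, since the sum $M$ of the second and fourth would have $|M|^2=2$ and $|VM|^2\ge6$.

As $U$ is not invertible, (3) gives $d(W)=d(U)\ge2$. So the path $1_0,V_1,W_0$ extends, and $\Gamma=A_4$.

**Case (c).** Let $D\neq D'$ be any two invertible summands of $V^2$, and put $e=D'D^*\ne1$. Then $eV=D'V^*=V$, and $D'V=eVD=DV$. By Lemma 4.1(1), $D+D'\not\le R_2$. So $R_2$ has at most one invertible summand.

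Suppose $R_2$ is not invertible. Then $U$ is not invertible and $U\le R_2$. If $K$ were $D$ or $D'$, then (4) with $M=V$ would give $\tau=0$. Hence $R_2=U$. By Lemma 2.3(1), $\sigma_V$ acts as $-1$ on both $D$ and $D'$. We show that this is impossible.

Left multiplication by $e$ permutes the summands of $V^2$ and fixes no invertible class. So it exchanges $D$ and $D'$ and fixes $U$. Choose an isomorphism $f:e\otimes V\to V$. For every simple $X\le V^2$, the map $\sigma_V$ acts by the same scalar on $X$ and on $eX$. Therefore
$$(f\otimes1)(1_e\otimes\sigma_V)=\sigma_V(f\otimes1).$$
By naturality and (2), the right side equals $(1\otimes f)(\sigma_e\otimes1)(1_e\otimes\sigma_V)$. Cancelling gives
$$\mathrm{id}_{V\otimes V}=(1\otimes f)(g\otimes1),\qquad g=\sigma_ef^{-1}:V\to V\otimes e .$$

Take mates under $\operatorname{End}(V\otimes V)\cong\operatorname{Hom}(V^*\otimes V,V\otimes V^*)$. The mate of the identity is nonzero and factors through $1$. The mate of the right side is the composite $V^*\otimes V\to e\to V\otimes V^*$ of the mates of $g$ and $f$. Hence $e\cong1$, a contradiction. ∎

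**Lemma 5.2.** *If $R_2$ is invertible, then $\ell=3$.*

*Proof.* Suppose $R_3\ne0$. We apply Lemma 2.3(2).

In case (a), comparing isomorphism types gives $R_2\otimes a=a\otimes R_2$ inside $V^{\otimes3}$, or the same with $b$. By (5), $R_2\otimes a$ projects nontrivially to $b\otimes a\otimes a$, whereas $a\otimes R_2$ does not. The same argument applies to $b$.

If $V$ is simple, then $R_2\otimes V$ and $V\otimes R_2$ are simple, so they coincide. Let $\iota:R_2\to V\otimes V$ be the inclusion and $p\neq0$ its cokernel map. Then $(1\otimes p)(\iota\otimes1)=0$. Taking the mate gives $p(\iota'\otimes1)=0$, where $\iota':V^*\otimes R_2\to V$ is the mate of $\iota$. Since $\iota'$ is nonzero, it is surjective. So $p=0$, a contradiction. ∎

For the exceptional case we use three known results.

* The preprojective algebra $\Pi$ of type $A_4$ has finite representation type [DR], and its paths of length $4$ vanish.
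* Over a finite-dimensional graded algebra, an indecomposable graded module stays indecomposable when the grading is forgotten, and its grading is unique up to isomorphism and shift. If there are only finitely many such modules up to shift, the algebra has finite representation type [GG].
* Finite representation type is an open condition on the variety of algebras of a given dimension [Ga].

**Lemma 5.3.** *Suppose $\Gamma=A_4$. Then $R_2=U$ if and only if $\ell=4$, and in that case $\mathcal C$ is discrete.*

*Proof.* We are in case (b), and $\Gamma$ is a path $1_0,V_1,W_0,P_1$. Thus
$$V^*V=1+W,\qquad VW=V+P,\qquad V^*P=W.$$
These give $W^2=1+W$. The class $P=V(W-1)$ is central, and
$$P^*P=(W-1)^2(1+W)=1,\qquad PW=V.$$
So $D=P^2$, and $U=P^2W$ is not invertible.

If $\ell=4$, then $I$ is the projective cover of the invertible object $R_3$, with radical $I_2$. By Lemma 2.1, the top of this radical is the simple, non-invertible object $V^*R_3$. It surjects onto $R_2$, so $R_2=U$.

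Assume from now on that $R_2=U$.

*The relations.* Since $K=D$, exactly one quadratic relation of $\Lambda$ ends at each vertex $X$, and it starts at $DX$. We claim that every path $DX\to Y\to X$ has a nonzero coefficient in it.

Otherwise that path supports a uniserial object with socle layers $X,Y,DX$. Its maps $\delta$ are nonzero morphisms $g:Y\to V\otimes X$ and $f:DX\to V\otimes Y$. Embedding the object in $I\otimes X$ shows that $(1\otimes g)f$ lands in $R_2\otimes X$. So
$$(p\otimes1)(1\otimes g)f=0,$$
where $p:V\otimes V\to D$ has kernel $R_2$.

But $(p\otimes1)(1\otimes g):V\otimes Y\to D\otimes X$ is nonzero. Indeed, its mate is $(p'\otimes1)g$, where the mate $p':V\to V^*\otimes D$ of $p$ is injective. As the simple object $DX$ occurs only once in $VY$, the composite with $f$ is nonzero too. This proves the claim.

*The covering quiver.* Multiplication by $W$ is given by a symmetric matrix $w$ of nonnegative integers with $w^2=1+w$. The diagonal entries of this equation show that each row has exactly one nonzero off-diagonal entry, equal to $1$. The other entries show that each resulting $2\times2$ block has trace $1$. So the simples fall into pairs $(X,Y)$ with $WX=Y$ and $WY=X+Y$.

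Graded $\Lambda$-modules are representations of the covering of $Q$ with vertices $(Z,n)$, $n\in\mathbb Z$. Each component of this covering has vertices $x_n=(P^nX,n)$ and $y_n=(P^nY,n)$, and arrows
$$y_{n+1}\to x_n,\qquad x_{n+1}\to y_n,\qquad y_{n+1}\to y_n.$$
This is the quiver $\mathbb ZA_4$, with rows $x_{\rm even}$, $y_{\rm odd}$, $y_{\rm even}$, $x_{\rm odd}$. By the claim, rescaling the arrows $x_{n+1}\to y_n$ turns the quadratic relations into the mesh relations. These are the relations of $\Pi$, lifted to its covering.

It follows that $R_4=0$. Also $R_3\ne0$ by Lemma 2.2. So $\ell=4$.

*Discreteness.* Representations of $\mathbb ZA_4$ satisfying the mesh relations are graded $\Pi$-modules. So each vertex of the covering lies in the support of only finitely many indecomposables.

Let $B$ be the dual of a finite-dimensional subcoalgebra of $C$. Its associated graded algebra $\operatorname{gr}B$ for the radical filtration is a graded quotient of $\Lambda$. It therefore has finitely many indecomposable graded modules up to shift, and so has finite representation type. Since $B$ degenerates to $\operatorname{gr}B$, it too has finite type. Now apply (F). ∎

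**Proof of Theorem A.** Necessity follows from (S), Proposition 5.1 and Lemmas 5.2 and 5.3.

In case 1, at most one arrow starts and at most one arrow ends at each vertex of $Q$. So the algebras in (F) are Nakayama algebras, and $\mathcal C$ is discrete. Case 3 is Lemma 5.3.

In case 2, let $M$ be indecomposable of Loewy length $3$, and embed it in a sum of objects $I\otimes X$ with $X$ simple. Some component $M\to I\otimes X$ has image not contained in $I_1\otimes X$. By Lemma 2.2, $I\otimes X$ is projective with unique maximal subobject $I_1\otimes X$. So this component is surjective and splits, and $M\cong I\otimes X$.

All other indecomposables have Loewy length at most $2$. By Lemma 3.1 and Gabriel's theorem, the non-simple ones correspond bijectively to the non-simple positive roots of $\Sigma$. Only finitely many roots give the same class in the Grothendieck group. So $\mathcal C$ is discrete. ∎

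## 6. Hopf algebras and examples

**Proof of Theorem B.** The antipode is bijective [Ra], so the finite-dimensional left comodules form a tensor category.

Choose a coalgebra projection $H\to H_0$ [Mo, Theorem 5.4.2]. Its right coinvariants form a direct summand of the left comodule $H$ with socle $k1$, so they form $I$. The socle series of $I$ is $I\cap H_n$. Hence $R_n\cong R(n)$ as comodules, and $\ell\le3$ if and only if $H=H_2$.

If $n=\dim V$ is finite, the dimensions of the simple comodules form a positive eigenvector of $\Gamma$ with eigenvalue $n$. If $\Gamma$ is a finite Dynkin graph, this forces $n<2$. Also $\ell\geq3$ when $2\le n<\infty$, by Lemma 2.2. The criterion now follows from Theorem A.

Let $n=2$. A connected graph with a positive eigenvector of eigenvalue $2$ cannot properly contain a Euclidean graph, as one sees by pairing the eigenvector with the null root. So $\Gamma$ is Euclidean or infinite Dynkin.

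In case 2, Lemma 2.2 gives $\dim R(2)=1$. For $v,w\in V$, the $(1,1)$-component of $\Delta_R(vw)$ is $(1+c)(v\otimes w)$. We have $c\ne-\mathrm{id}$, because the mate $V^*\otimes V\to V\otimes V^*$ of a braiding is invertible, whereas that of $-\mathrm{id}$ has rank one. So $V$ generates $R$, and $R=\mathcal B(V)$.

The existence statements are Examples 6.1 and 6.2. ∎

**Example 6.1.** Let $\operatorname{char}k=0$, and let $L\subseteq SL_2$ be a maximal torus, its normalizer, or $SL_2$ itself. Let $V=k^2$ be the natural $\mathcal O(L)$-comodule, with action $f\cdot v=f(-1)v$. This is a Yetter–Drinfeld module whose braiding is minus the flip. The Hopf algebra $\bigwedge V\,\#\,\mathcal O(L)$ has $\ell=3$. Its graph is $A_\infty^\infty$, $D_\infty$ or $A_\infty$, respectively. So it has discrete type.

**Example 6.2.** Let $\operatorname{char}k=0$ and $n\ge2$. Choose $z$ with $z+z^{-1}=-n$, and put
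$$A=\begin{pmatrix}0&1\\z&0\end{pmatrix}\oplus\mathrm{Id}_{n-2}.$$
Then $\operatorname{tr}(A\,{}^tA^{-1})=-2$. By Bichon's theorem [Bi, Theorem 1.1], $\operatorname{Rep}SL_2$ is tensor equivalent to the comodule category of the quantum group of the bilinear form $A$. The natural representation corresponds to the $n$-dimensional fundamental comodule. This gives a fibre functor on $\operatorname{Rep}SL_2$ sending $V$ to $k^n$.

Compose it with the functor induced by the projection $\bigwedge V\#\mathcal O(SL_2)\to\mathcal O(SL_2)$. Tannakian reconstruction [EGNO, §5.4] gives a Hopf algebra $H^{(n)}$ with the same tensor category of comodules as $\bigwedge V\#\mathcal O(SL_2)$, but with $\dim V=n$.

Thus $H^{(n)}$ has discrete type and the dual Chevalley property. It is link-indecomposable and has infinite-dimensional coradical. The only simple subcoalgebra directly linked to $k1$ has dimension $n^2$. The trichotomy in [YL, Theorem 1.2] allows only the dimensions $1$ and $4$, so it fails for $n\ge3$.

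**Example 6.3.** Let $\operatorname{char}k=p\ge5$. The Verlinde category $\mathrm{Ver}_p$ has simple objects $L_1=1,\dots,L_{p-1}$. We use the following symmetric algebras (see [EOV]):
$$S(L_{p-2})=1\oplus L_{p-2}\oplus1,\qquad\text{and, for }p=5,\quad S(L_2)=L_1\oplus L_2\oplus L_3\oplus L_4 .$$
They are Hopf algebras in $\mathrm{Ver}_p$. They are coradically graded because their top degrees are less than $p$. The comodules in $\mathrm{Ver}_p$ over either one form a finite tensor category with the Chevalley property, and $I$ is the symmetric algebra itself.

The first category has $\ell=3$ and $\Gamma=A_{p-1}$. The second has $\ell=4$ and $\Gamma=A_4$, so case 3 of Theorem A occurs. In particular, the conclusion "finite type implies serial" of [YLL] does not extend to non-integral categories.

## 7. Pointed Hopf algebras

We follow the lifting method of Andruskiewitsch and Schneider [AS]. For a pointed Hopf algebra $H$ with group $G$, put
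$$P_g=\{z\in H:\Delta z=z\otimes1+g\otimes z\}.$$
By the Taft–Wilson theorem, $P_g/k(1-g)\cong V_g$. The action of $G$ on $V$ is induced by conjugation. For a plane, the set $\{a,b\}$ is stable under conjugation, so $\langle a,b\rangle$ is an abelian normal subgroup.

**Lemma 7.1.** *A pointed Hopf algebra is non-coserial of discrete type if and only if $\operatorname{gr}H=\mathcal B(V)\#kG$ for a plane $V$. For a plane, $\mathcal B(V)=T(V)/(K)$ has basis $1,x,y,yx$.*

*Proof.* Suppose $H$ is non-coserial of discrete type. Simple comodules are one-dimensional, so we are in case (a), and $R(2)$ is one-dimensional of degree $ab$. Hence $1+c$ kills $x\otimes x$ and $y\otimes y$, and it is singular on the span of $x\otimes y$ and $y\otimes x$. These are exactly the conditions (1). Theorem B gives $R=\mathcal B(V)$.

Conversely, for a plane, $K$ vanishes in $\mathcal B(V)$ and $yx$ does not. This gives the basis. Then $\ell=3$ and $\Gamma=A_\infty^\infty$, so Theorem B applies. ∎

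A *lift* of a plane is a linear action of $G$ on $kG\oplus kx\oplus ky$ that is conjugation on $kG$ and has the following form. For $v\in\{x,y\}$ of degree $d$, the element $g$ sends $v$ to its image in $V$ plus a multiple of $1-gdg^{-1}$.

Given a lift, let $F$ be the algebra generated by $kG,x,y$ with the relations $gvg^{-1}=g\cdot v$. It is a Hopf algebra with $x\in P_a$ and $y\in P_b$. It has as a basis the words in $x,y$ followed by an element of $G$. For the split lift, $F=T(V)\#kG$.

Every $H$ as in Lemma 7.1 is a quotient of such an $F$, obtained by choosing representatives $x\in P_a$ and $y\in P_b$. It has the basis
$$\{g,\ xg,\ yg,\ yxg:\ g\in G\}. \tag{6}$$

**Lemma 7.2.** *Let $r_1,r_2,r_3\in F$ be skew-primitive elements congruent to $x^2$, $y^2$, $xy-qyx$ modulo $kG+kx+ky$. Suppose that their span is stable under conjugation by $G$, and that the overlaps $xxx$, $yyy$, $xxy$, $xyy$ are resolvable. Then $H=F/(r_1,r_2,r_3)$ is pointed and $\operatorname{gr}H\cong\mathcal B(V)\#kG$.*

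*Proof.* Order words by the number of letters $x,y$, then by length, then lexicographically with $g>x>y$ for $g\in G\setminus\{1\}$. Use the reductions that multiply group elements, move them to the right, and rewrite $xx$, $yy$ and $xy$.

The overlaps containing at least two group letters resolve because $G$ is a group and the lift is an action. The overlaps $gxx$, $gyy$, $gxy$ resolve because the span of the $r_i$ is stable. So the diamond lemma [Be] gives the basis (6).

The filtration by degree in $x,y$ is a Hopf algebra filtration with associated graded $\mathcal B(V)\#kG$. Since this is coradically graded, the filtration is the coradical filtration. ∎

### Ordinary planes: proof of Theorem C(1)

Let $H$ be as in Lemma 7.1, with an ordinary plane. By (1), $a,b\ne1$, and the abelian group $\langle a,b\rangle$ acts on $V_a$ and $V_b$ by nontrivial characters. It fixes $1-a$ and $1-b$. So $k(1-a)\subset P_a$ and $k(1-b)\subset P_b$ have unique stable complements. By uniqueness their sum is stable under $G$. This embeds $V$ canonically in $H$.

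If $b=a^2$ or $a=b^2$, then (1) forces $q=1$ and $-1=1$, which is excluded. So none of $a^2,ab,b^2$ lies in $\{a,b\}$.

An element $r\in K_g$ maps into $P_g$, and $P_g=k(1-g)$ whenever $K_g\neq0$. Hence $r=\lambda(r)(1-g)$ in $H$, for a unique linear form $\lambda$ vanishing on $K_1$. By uniqueness, $\lambda$ is $G$-invariant. The resulting map $H(G,V,\lambda)\to H$ sends the spanning set (6) to a basis, so it is an isomorphism.

Conversely, let a triple $(G,V,\lambda)$ be given. Its relations are skew-primitive and span a $G$-stable space. They read
$$x^2=s(1-a^2),\qquad y^2=t(1-b^2),\qquad xy=qyx+u(1-ab).$$
Invariance of $\lambda$ under $a$ and $b$ gives
$$(q^2-1)s=(q^2-1)t=(q+1)u=0. \tag{7}$$
The overlaps $xxx$ and $yyy$ resolve, since $a^2$ commutes with $x$ and $b^2$ commutes with $y$. The other two reduce as follows:
$$x(xy)-(xx)y\ \longrightarrow\ (q^2-1)sy+(q+1)ux,$$
$$(xy)y-x(yy)\ \longrightarrow\ (q^2-1)tx+(q+1)uy.$$
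Both vanish by (7). Lemmas 7.2 and 7.1 show that $H(G,V,\lambda)$ is non-coserial of discrete type.

Finally, an isomorphism of triples is a group isomorphism together with a compatible isomorphism of Yetter–Drinfeld modules preserving $\lambda$. It induces a Hopf algebra isomorphism. Every Hopf algebra isomorphism arises uniquely in this way, because $G$, the subspace $V\subset H$ and $\lambda$ were recovered canonically, and $G$ and $V$ generate $H$. ∎

**The problem of [ISSZ].** The component of $1$ in $H(G,V,\lambda)$ is $B=H(\langle a,b\rangle,V,\lambda)$. Fix $B$ and a group $G$ containing $\langle a,b\rangle$ as a normal subgroup. By Theorem C(1), the Hopf algebras with component $B$ and group $G$ are given by the extensions of the Yetter–Drinfeld structure of $V$ to $G$ that fix $\lambda$. Two of them are isomorphic exactly when their triples are.

The extensions are explicit. Either $a,b$ are central and $V$ is given by two characters of $G$ satisfying (1), or $\{a,b\}$ is a conjugacy class. In the second case $V$ is induced from a character $\chi$ of the index-two centralizer of $a$, with $\chi(a)=-1$ and $\chi(b)=q=\pm1$.

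### Special planes

Let $\operatorname{char}k=2$ and $q=1$. Take a lift of the plane, and scalars $\alpha,\beta,\gamma,\delta$ such that in the lift
$$\begin{aligned}a\cdot x&=x+\alpha(1+a),& b\cdot x&=x+\beta(1+a),\\ a\cdot y&=y+\gamma(1+b),& b\cdot y&=y+\delta(1+b).\end{aligned}$$
Thus $\alpha,\beta$ are arbitrary if $a=1$, and $\gamma,\delta$ are arbitrary if $b=1$.

Take further scalars $s,t,u,\mu,\nu$, with $\mu=0$ unless $b=a^2$, and $\nu=0$ unless $a=b^2$. In $F$, put $w_g=\gamma x+\beta y+u(1+g)$ and
$$\begin{aligned}r_1&=x^2+\alpha x+\mu y+s(1+a^2),\\ r_2&=y^2+\delta y+\nu x+t(1+b^2),\\ r_3&=xy+yx+w_{ab}.\end{aligned}$$
Call these data *admissible* if $\operatorname{span}(r_1,r_2,r_3)$ is $G$-stable and
$$\mu w_{ab}=\nu w_{ab}=(\alpha+\beta)w_{a^2b}=(\gamma+\delta)w_{ab^2}=0 \tag{8}$$
in the vector space $kG\oplus kx\oplus ky$.

**Theorem 7.3.** *The pointed Hopf algebras of discrete type whose plane is special are exactly the algebras $F/(r_1,r_2,r_3)$ for admissible data.*

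*The isomorphisms between two of them are exactly the maps given as follows, after possibly interchanging $(a',x')$ and $(b',y')$. Take a group isomorphism with $a\mapsto a'$ and $b\mapsto b'$, and a substitution*
$$x\mapsto\kappa_1x'+\eta_1(1+a'),\qquad y\mapsto\kappa_2y'+\eta_2(1+b'),\qquad \kappa_i\in k^\times,\ \eta_i\in k,$$
*which intertwines the lifts and carries $\operatorname{span}(r_i)$ onto $\operatorname{span}(r_i')$.*

*Proof.* In $F$ we have $[a,x]=\alpha(a+a^2)$, $[b,x]=\beta(b+ab)$ and $[a,y]=\gamma(a+ab)$. Also
$$\Delta(x^2)=x^2\otimes1+[a,x]\otimes x+a^2\otimes x^2,$$
$$\Delta[x,y]=[x,y]\otimes1+[b,x]\otimes y+[a,y]\otimes x+ab\otimes[x,y].$$
Hence $x^2+\alpha x\in P_{a^2}$ and $[x,y]+\gamma x+\beta y\in P_{ab}$. Similarly $y^2+\delta y\in P_{b^2}$. So the $r_i$ are skew-primitive.

The elements $a^2,b^2$ commute with $x$ and $y$, and $[x^2,y]=[x,[x,y]]$. These facts give the following identities in $F$:
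$$\begin{aligned}{}[x,r_1]&=\mu(r_3+w_{ab}),& [r_1,y]+[x,r_3]&=(\alpha+\beta)(r_3+w_{a^2b}),\\ [y,r_2]&=\nu(r_3+w_{ab}),& [x,r_2]+[r_3,y]&=(\gamma+\delta)(r_3+w_{ab^2}).\end{aligned} \tag{9}$$
If (8) holds, they resolve the four overlaps. So admissible data give Hopf algebras of discrete type, by Lemmas 7.2 and 7.1.

Conversely, let $H$ have discrete type and a special plane. Choose $x,y\in H$, and hence a lift. In $H$, the space $P_{a^2}$ is spanned by $1+a^2$, together with $x$ if $a=1$ and $y$ if $b=a^2$. The space $P_{b^2}$ is similar. The space $P_{ab}$ is spanned by $1+ab$, together with $y$ if $a=1$ and $x$ if $b=1$. So the scalars can be chosen to make the $r_i$ vanish in $H$.

By the basis (6), the kernel of $F\to H$ contains no nonzero element of degree at most $1$ in $x,y$. Together with (9), this gives (8). Since $K$ is $G$-stable, each $gr_ig^{-1}$ agrees with a linear combination of the $r_j$ up to terms of degree at most $1$. The difference lies in the kernel, so it vanishes. Thus the data are admissible, and comparing bases gives $H\cong F/(r_1,r_2,r_3)$.

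A Hopf algebra isomorphism preserves grouplikes and the spaces $P_g$. So it has the stated form and lifts to an isomorphism $F\to F'$. The same degree argument shows that it carries $\operatorname{span}(r_i)$ onto $\operatorname{span}(r_i')$. The converse is immediate. ∎

This completes the proof of Theorem C.

For example, take $G=\langle a\rangle\cong\mathbb Z$, $b=a^2$, the trivial action, $\mu=1$, and all other scalars zero. This gives $k[a^{\pm1},x]/(x^4)$ in characteristic $2$. It has no counterpart in the list of [ISSZ], where a relation $a^m=b^n$ forces $m+n$ to be even.
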